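\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Fq}{\mathbf F_q}
\newcommand{\Fqbar}{\overline{\mathbf F}_q}
\newcommand{\Cv}{\mathbf C_v}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\htw}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Tag}{\mathrm{Tag}}

\begin{document}

\title[Anderson Motives of Bounded Faltings Height]{Finiteness of Semisimple Pure Anderson Motives of Bounded Faltings Height}
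\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a stable Faltings height for pure Anderson $A$-motives of arbitrary dimension and prove the analogue of Faltings' finiteness theorem: semisimple motives of given rank and dimension, bounded height, and bounded degree of the field of definition form finitely many geometric isomorphism classes. The theorem holds for every coefficient ring $A$, in generic and special characteristic, and over every infinite finitely generated field. No assumption on uniformizability or reduction is made, and semisimplicity cannot be dropped. The local metrics come from the supremum norm on torsion points. For Drinfeld modules they recover Taguchi's height, place by place, up to an explicit constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Faltings proved that a number field carries only finitely many semistable principally polarized abelian varieties of given dimension and bounded height \cite{Fal83}, and Kato conjectured an extension to pure motives \cite{Kat14}. In function field arithmetic, the role of abelian varieties is played by Anderson's pure abelian modules, or equivalently by pure $A$-motives \cite{And86,BH11}. Those of dimension one are the Drinfeld modules. For them, Taguchi constructed the analogue of the Faltings height \cite{Tag91,Tag93}; Wei treats its stable version for general $A$ \cite{Wei20}, and its relation to the heights of the coefficients is studied in \cite{DD99,BPR21}. To our knowledge, neither the height nor the finiteness theorem has been available in dimension greater than one.

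The value of such a height lies in its behaviour under isogenies and at CM points. In dimension one it leads to a Colmez formula \cite{Wei20}, a parallelogram inequality \cite{BGP25}, and estimates for CM points used in Diophantine problems \cite{Ran23,BNS26}. Taguchi's definition requires a stable model at each finite place and a period lattice at each infinite place. In higher dimension the period lattice may have too small a rank \cite[\S2.2]{And86}, and the semistable reduction theory of \cite{Gar03} is analytic. Pink's finiteness theorem \cite{Pin12} holds in all dimensions, but it concerns a single isogeny class.

We define the height in every dimension and prove the finiteness theorem. We also show that the height is linearly comparable to the Weil height of a suitable system of defining equations.

Let $Q$ be a global function field with constant field $\Fq$, let $\infty$ be a place of degree $d_\infty$, and let $A\subset Q$ be the ring of functions regular away from $\infty$. Put $\deg a=\dim_{\Fq}A/(a)$. Fix an infinite finitely generated extension $F/\Fq$, an algebraic closure $L$ of $F$, and an $\Fq$-algebra homomorphism $\gamma:A\to F$. Each finite extension $K/F$ has places $v$ and weights $n_v$ satisfying the product formula; see Section~\ref{subsec:conv}. Logarithms are taken to base $q$. The numbers
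\[
\eps_v=\frac{\log\max(1,|\gamma(a)|_v)}{\deg a},\qquad \eps=\sum_v n_v\eps_v
\]
do not depend on the nonconstant element $a\in A$. We call $v$ \emph{finite} if $\eps_v=0$ and \emph{infinite} otherwise.

Let $M$ be a pure $A$-motive over $L$ of rank $r$, dimension $d\ge1$, and weight $w=d/r$. Its elements are the $\Fq$-linear functions $G\to\mathbf G_a$ on the associated Anderson module $G$, and $\Omega=M/\tau M$ is the cotangent space of $G$. Purity is equivalent to the existence of a \emph{degree function} $\delta$ on $M$ (Section~\ref{subsec:degree}), which filters $M$ by finite-dimensional spaces $M_s=\{\delta\le s\}$. Give $M_s$ the $v$-adic supremum norm on the torsion points of $G$. For large $s$, the surjection $M_s\to\Omega$ then induces a norm $\|\cdot\|_{v,s}$ on $\det\Omega$. For $0\ne\omega\in\det\Omega$ and large $s_0$, we put
\begin{equation}\label{eq:defheight}
h(M,\delta)=\sum_v n_v\lim_{S\to\infty}\frac1S\int_{s_0}^S\bigl(-\log\|\omega\|_{v,s}-\eps_vw\dim M_s\bigr)\,ds,
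\qquad h(M)=\inf_\delta h(M,\delta).
\end{equation}
The sum runs over the places of any field of definition of the data. We call $h(M)$ the \emph{stable Faltings height} of $M$.

The choice of $\delta$ affects only the infinite places, and it has no effect when $\gcd(r,d)=1$. At a place of good reduction, the metric is the one defined by the integral differentials (Proposition~\ref{prop:good}). The height satisfies the usual isogeny inequality (Proposition~\ref{prop:isogeny}). For a Drinfeld module over a finite extension of $F=Q$, one has
\[
h(M)=h_{\Tag}-\Bigl(g-1+\frac{d_\infty}2+\frac1{2r}\Bigr),
\]
where $g$ is the genus of $Q$ and $h_{\Tag}$ is the stable Taguchi height (Theorem~\ref{thm:taguchi}).

\begin{theorem}\label{thm:main}
Let $r,d,D\ge1$ and $B\in\mathbf R$. Consider the pure $A$-motives $M$ of rank $r$ and dimension $d$ which are defined and semisimple over some extension of $F$ of degree at most $D$. Those with $h(M)\le B$ form finitely many isomorphism classes over $L$.
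\end{theorem}

Fix a nonconstant $t\in A$ with $\gamma(t)\ne0$, and a finite set $\Sigma\subset A\setminus\{0\}$ of algebra generators containing $t$. A \emph{presentation} of $M$ consists of the matrices of $\tau$ and of the elements of $\Sigma$ in an $L[t]$-basis of $M$. Its height is the Weil height of the list of all coefficients of their entries.

\begin{theorem}\label{thm:presentation}
There is a constant $C\ge1$, depending only on $A,t,\Sigma,r,d$, with the following property. Let $M$ be a pure $A$-motive of rank $r$ and dimension $d$ which is defined and semisimple over a finite extension $K/F$. Then $M$ has a presentation over an extension of $K$ of degree at most $C$, with entries of degree at most $C$ in $t$, whose height $H$ satisfies
\[
C^{-1}H-C\eps\le h(M)\le C(H+\eps).
\]
\end{theorem}

Without semisimplicity, Theorem~\ref{thm:main} fails already for $r=d=2$ and $D=1$ (Proposition~\ref{prop:counter}).

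\smallskip\noindent\textit{Outline of the proof.}
The torsion norm satisfies $\|\tau m\|_v=\|m\|_v^q$. The exact sequence $0\to\tau M_s\to M_{s+w}\to\Omega\to0$ therefore gives a linear recursion for the arithmetic degrees $\chi(M_s)$. Solving it expresses $h(M,\delta)$ as the limiting mean of
\[
-(q-1)\chi(M_s)-\eps w\Bigl(\dim M_s+\frac{qd}{q-1}\Bigr).
\]
This corresponds to the expression of the Faltings height of an abelian variety as the slope of its space of theta functions \cite{Bos96}. The means increase with $s$, so the height controls $\chi(M_s)$ as soon as $s$ exceeds the degrees of a basis of $M$ by a fixed amount.

We next make this range of $s$ independent of $M$. The function $\delta\mapsto h(M,\delta)$ is submodular. The argument that gives uniqueness of the canonical filtration of a lattice \cite{Gra84} then allows us to take $\delta$ defined over $K$. If $M$ is simple, the degrees of a reduced basis have bounded gaps, since a large gap produces a submotive. This is the familiar reducibility of very unstable shtukas; compare \cite{Laf97}. If $M$ is semisimple, we split $\delta$ along the simple factors and shift each part separately, without increasing the height.

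Finally, we evaluate $M_s$ at the torsion points of a fixed level $t^n$. The minors of the evaluation matrix are bounded by the determinant norm, so the image is a point of a Grassmannian of height at most $-\chi(M_s)$. This is the simplest case of Bost's slope inequality \cite{Bos96}. In these coordinates, $A$ acts by constant matrices and $\tau$ acts by the $q$th power. A bounded amount of linear algebra then recovers a presentation of $M$.

\smallskip\noindent\textit{Organization.}
Section~\ref{sec:norms} introduces degree functions and torsion norms. Section~\ref{sec:height} constructs the height and proves the volume formula. Section~\ref{sec:normal} normalizes the degree function. Section~\ref{sec:finite} gives the counterexample and proves the two theorems. Appendix~\ref{app:taguchi} contains the comparison with Taguchi's height.

\section{Degree functions and torsion norms}\label{sec:norms}

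\subsection{Weil heights and motives}\label{subsec:conv}
Write $F$ as the function field of a normal projective variety over $\Fq$, and fix an ample class on it. Each prime divisor $v$ defines an absolute value $|x|_v=q^{-\deg(v)\ord_v(x)}$. The places of a finite extension $K/F$ are the extensions of these absolute values, and $n_v=[K_v:F_v]/[K:F]$. The weights above a given place of $F$ sum to $1$, and $\sum_vn_v\log|x|_v=0$ for $x\in K^\times$.

The Weil height of a projective point is $\htw(x_0:\cdots:x_n)=\sum_vn_v\log\max_i|x_i|_v\ge0$. The height of a list $(x_1,\ldots,x_n)$ is that of $(1:x_1:\cdots:x_n)$; it vanishes exactly when all $x_i$ lie in $\Fqbar$. Northcott's theorem holds: only finitely many elements of $L$ have bounded height and bounded degree over $F$. Indeed, the coefficients of their minimal polynomials have polar divisors of bounded degree. There are finitely many such divisors, and each has a finite Riemann--Roch space.

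Put $\theta=\gamma(t)$ and $e=\deg t$. Then $\htw(\theta)=e\eps$, and $\eps>0$ if and only if $\gamma$ is injective.

An \emph{$A$-motive}, or simply a motive, is a finitely generated projective $A\otimes_{\Fq}L$-module $M$ with an injective $A$-linear map $\tau:M\to M$ such that $\tau(cm)=c^q\tau(m)$ for $c\in L$, and such that each $a-\gamma(a)$ is nilpotent on $\Omega=M/\tau M$. Its rank $r$ is its rank over $A\otimes L$, and its dimension is $d=\dim_L\Omega$. We assume $d\ge1$. The motive is \emph{defined over $K$} if we are given a $\tau$-stable $A\otimes K$-submodule $M_K$ with $M=M_K\otimes_KL$. We work with motives throughout; see \cite{And86,Har19} for the passage to Anderson modules.

The module $M$ is free over $L[t]$ of rank $N=re$. For a basis $b=(b_1,\ldots,b_N)$, write $\tau b_j=\sum_i\Phi_{ij}b_i$. Then $\det\Phi\in L^\times(t-\theta)^d$. The map $\tau$ and the nonzero elements of $A$ act bijectively on
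\[
V=M\otimes_{L[t]}L(t).
\]
Call an $L(t)$-subspace $V_1\subset V$ \emph{stable} if it is preserved by $A$ and $\tau$. Then $\tau$ is bijective on $V_1$ and on $V/V_1$. By the snake lemma, $M_1=M\cap V_1$ and $M/M_1$ are motives, and their dimensions add up to $d$.

The motive is \emph{simple over $K$} if no proper nonzero stable subspace is defined over $K$. It is \emph{semisimple over $K$} if $V$ is a direct sum of minimal nonzero stable subspaces defined over $K$; equivalently, $M$ is isogenous over $K$ to a direct sum of simple motives. Following \cite{And86}, $M$ is \emph{pure} if $M\otimes_{L[t]}L((1/t))$ contains an $L[[1/t]]$-lattice $\mathcal H$ with $\tau^l\mathcal H=t^k\mathcal H$ for some $k,l\ge1$.

We use Lang's theorem in the following form. A bijective $q^l$-linear endomorphism of a finite-dimensional $L$-vector space has finitely many fixed vectors, and any $\mathbf F_{q^l}$-basis of them is an $L$-basis of the space. If the endomorphism is defined over $K$, the fixed vectors are defined over $K^{\sep}$.

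\subsection{Degree functions}\label{subsec:degree}
A \emph{degree function} on $M$ is a map $\delta:M\to\mathbf R\cup\{-\infty\}$, finite on $M\setminus\{0\}$, such that every $M_s=\{m:\delta(m)\le s\}$ is a finite-dimensional $L$-subspace and
\begin{equation}\label{eq:homog}
\delta(am)=\delta(m)+\deg a\quad(0\ne a\in A),\qquad \delta(\tau m)=\delta(m)+w
\end{equation}
for some $w\in\mathbf R$. It is defined over $K$ if all the $M_s$ are. This is a real-indexed version of the chain of vector bundles in Hartl's abelian sheaves \cite{Har05,BH11}.

\begin{lemma}\label{lem:reduced}
Let $\delta$ be a degree function. Then $M$ has a \emph{reduced} $L[t]$-basis, that is, a basis with
\begin{equation}\label{eq:reduced}
\delta\Bigl(\sum_if_ib_i\Bigr)=\max_i\bigl(e\deg_tf_i+\delta(b_i)\bigr).
\end{equation}
If $M$ and $\delta$ are defined over $K$, it can be chosen in $M_K$. Moreover $w=d/r$, and for $s\ge s_\delta:=\max_i\delta(b_i)+de$ the map $M_s\to\Omega$ is surjective and the sequence
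\begin{equation}\label{eq:exact}
0\longrightarrow\tau M_s\longrightarrow M_{s+w}\longrightarrow\Omega\longrightarrow0
\end{equation}
is exact.
\end{lemma}

\begin{proof}
The function $\delta$ takes finitely many values on each $M_s$, and multiplication by $t$ is injective on $\gr M=\bigoplus_sM_s/M_{<s}$. Hence homogeneous elements lifting a basis of $\gr M/t\gr M$ form an $L[t]$-basis of $\gr M$. Their lifts to $M$ satisfy \eqref{eq:reduced} and generate $M$, by induction on the degree. This construction can be carried out over $K$.

Since $(t-\theta)^d$ kills $\Omega$, the elements $t^kb_i$ with $k<d$ span $\Omega$. This gives the surjectivity. By \eqref{eq:homog}, $\tau M\cap M_{s+w}=\tau M_s$. Thus $\dim M_{s+w}=\dim M_s+d$ for large $s$. As \eqref{eq:reduced} gives $\dim M_s=rs+O(1)$, we obtain $w=d/r>0$, and \eqref{eq:exact} follows.
\end{proof}

Formula \eqref{eq:reduced} with $f_i\in L(t)$ extends $\delta$ to $V$, and \eqref{eq:homog} remains valid. Put $V_s=\{\xi\in V:\delta(\xi)\le s\}$. We record three consequences of \eqref{eq:reduced}. The finite values of $\delta$ lie in finitely many cosets of $e\mathbf Z$. For any $L[t]$-basis $b'$ of $M$, the difference between $\delta$ and
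\[
\delta_{b'}\Bigl(\sum_if_ib'_i\Bigr):=e\max_i\deg_tf_i
\]
is bounded on $V\setminus\{0\}$; in particular, any two degree functions have bounded difference. Finally, subtracting polynomial parts gives
\begin{equation}\label{eq:approx}
V=M+V_s\qquad(s\ge\max\nolimits_i\delta(b_i)).
\end{equation}

\begin{lemma}\label{lem:existence}
Let $M$ be a motive defined over $K$.
\begin{enumerate}
\item It admits a degree function if and only if it is pure.
\item Every degree function is defined over a finite separable extension of $K$.
\item If $\gcd(r,d)=1$, any two degree functions differ by a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\delta$, choose $k,l\ge1$ with $ke=lw$ and take for $\mathcal H$ the completion of $V_0$. Conversely, suppose $\tau^l\mathcal H=t^k\mathcal H$. The completed local ring $\mathcal O_\infty$ is finite over $\Fq[[1/t]]$ and commutes with $\tau$, so we may replace $\mathcal H$ by $\mathcal O_\infty\mathcal H$. Let $\pi\in Q$ be a uniformizer at $\infty$, and put $\delta_0(m)=d_\infty\min\{n:m\in\pi^{-n}\mathcal H\}$. Then $\delta_0(am)=\delta_0(m)+\deg a$ and $\delta_0(\tau^lm)=\delta_0(m)+ke$. Hence
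\[
\delta(m)=\max_{0\le i<l}\bigl(\delta_0(\tau^im)-ike/l\bigr)
\]
is a degree function.

(ii) Let $b$ be a reduced basis. Since $L$ is perfect, the $L(t)$-basis $(\tau^nb_i)_i$ of $V$ also satisfies \eqref{eq:reduced}. For large $n$ it is defined over a finite separable extension of $K$. The space $M_s$ is cut out by bounds on the degrees of the coordinates in this basis, so it is defined over the same extension.

(iii) The residue field of $\infty$ acts on $\gr V$. It splits each $V_s/V_{<s}$ into eigenspaces indexed by its $d_\infty$ embeddings into $L$ over $\Fq$. Identify the indices $s$ and $s+d_\infty$ by means of $\pi$; the eigenspaces then have total dimension $rd_\infty$. The map $\tau$ adds $d/r$ to $s$ and permutes the embeddings cyclically. Since $\gcd(r,d)=1$, its orbits on the index set have length $rd_\infty$. The nonzero eigenspaces are therefore lines, and they are permuted transitively.

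Let $\delta'$ be a second degree function. The difference $\delta'-\delta$ takes finitely many values, so after a shift its minimum is $0$. The induced map $\gr'V\to\gr V$ is nonzero and commutes with the operators above. It is thus bijective, which means that $\delta'=\delta$.
\end{proof}

\subsection{The torsion norm}
For $0\ne a\in\Fq[t]$, let $T[a]$ be the set of $L$-linear maps $x:M/aM\to L$ with $x(\tau m)=x(m)^q$. In coordinates it is defined by equations $X_j^q=\sum_ic_{ij}X_i$, so it is finite. It is an $A$-module through $(a'x)(m)=x(a'm)$. The union $T=\bigcup_aT[a]$ is the group of torsion points of the Anderson module.

If $\gamma(a)\ne0$, then $a$ is invertible on $\Omega$, so $\tau$ is bijective on $M/aM$. By Lang's theorem, an $\Fq$-basis of $T[a]$ is then an $L$-basis of the dual of $M/aM$.

Let $M$ be defined over $K$, and let $v$ be a place of $K$. Extend $v$ to $L$, let $\Cv$ be the completion, and put $M_v=M\otimes_L\Cv$. Define
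\[
\|m\|_v=\sup_{x\in T}|x(m)|_v\qquad(m\in M_v).
\]
Since $\Aut(L/K)$ preserves $T$, the choice of the extension of $v$ is immaterial for objects defined over $K$. By definition,
\begin{equation}\label{eq:normprops}
\|\tau m\|_v=\|m\|_v^q,\qquad \|tm\|_v\le\|m\|_v.
\end{equation}
We also write $|\cdot|_v$ for the Gauss norm on $\Cv(t)$, and for the maximum of the norms of the entries of a vector or matrix.

\begin{lemma}\label{lem:gauss}
Choose a $\Cv[t]$-basis $b$ of $M_v$, and let $\Phi$ be the matrix of $\tau$. Let $|m|_v$ be the norm of the coordinate vector of $m\in M_v$. Then
\[
|\Phi^{-1}|_v^{-1/(q-1)}|m|_v\le\|m\|_v\le|\Phi|_v^{1/(q-1)}|m|_v.
\]
Morphisms of motives do not increase torsion norms, and injective morphisms are isometries.
\end{lemma}

\begin{proof}
We omit $v$ from the norms. Fix $a$ and put $R=\max\{|x(b_i)|:x\in T[a],\ 1\le i\le N\}$. Since $x(t^kb_i)=(t^kx)(b_i)$, we have $|x(m)|\le R|m|$ for $x\in T[a]$. Taking $m=\tau b_j$ gives $R^q\le R|\Phi|$. This proves the upper bound.

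For the lower bound, fix $m\ne0$. A nonzero $f\in\Cv[t]$ satisfies $|f(\alpha)|=|f|$ for all but finitely many $\alpha\in\Fqbar$. Choose an irreducible $a\in\Fq[t]$ all of whose roots have this property for $t-\theta$ and for the nonzero coordinates of $m$. In particular $\gamma(a)\ne0$. On $M_v/aM_v$ consider the two norms
\[
|\xi|_a=\max_{a(\alpha)=0}|\xi(\alpha)|,\qquad \|\xi\|_a=\max_{x\in T[a]}|x(\xi)|.
\]
We have $(\tau\xi)(\alpha^q)=\Phi(\alpha^q)\,\xi(\alpha)^{(q)}$, where the exponent denotes the coordinatewise $q$th power. Since $|\det\Phi(\alpha^q)|=|\det\Phi|$, Cramer's rule gives $|\xi|_a^q\le|\Phi^{-1}|\,|\tau\xi|_a$. Also $\|\tau\xi\|_a=\|\xi\|_a^q$. The supremum $\rho$ of $|\xi|_a/\|\xi\|_a$ is finite, because the space has finite dimension, and it satisfies $\rho^q\le|\Phi^{-1}|\rho$. Hence
\[
|m|=|m|_a\le|\Phi^{-1}|^{1/(q-1)}\|m\|.
\]

A morphism $M'\to M$ pulls torsion points back to torsion points, so it does not increase norms. If it is injective, it has a left inverse over $L(t)$. By the inequalities just proved, the ratio of the two norms on $M'_v\setminus\{0\}$ is then bounded away from $0$ and $\infty$. Replacing $m$ by $\tau m$ raises this ratio to the $q$th power, so the ratio is $1$.
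\end{proof}

\subsection{Arithmetic degrees of subspaces}
For a finite-dimensional ultrametric normed space $E$ over $\Cv$, the norm of $\eta\in\det E$ is the infimum of $\prod_i\|m_i\|$ over all decompositions $\eta=m_1\wedge\cdots\wedge m_n$. A bijection that does not increase norms does not increase determinant norms. The infimum is attained by any orthogonal basis, and determinant norms are multiplicative in exact sequences equipped with the subspace and quotient norms \cite[Chapter~1]{CM20}.

For a subspace $E\subset M$ with a finite basis $m_1,\ldots,m_n\in M_K$, put
\[
\chi(E)=-\sum_vn_v\log\|m_1\wedge\cdots\wedge m_n\|_v.
\]
By Lemma~\ref{lem:gauss}, the torsion norm is the Gauss norm of a fixed basis of $M_K$ at almost all places, so the sum is finite. It is independent of the $m_i$ and of $K$.

\begin{lemma}\label{lem:chi}
Let $E,E'\subset M$ be finite-dimensional subspaces.
\begin{enumerate}
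\item One has $\chi(\tau E)=q\chi(E)$.
\item One has $\chi(E\cap E')+\chi(E+E')\ge\chi(E)+\chi(E')$.
\item Suppose that $x_1,\ldots,x_k\in T$ define an injection $E\to L^k$ with image $W$. Then the Pl\"ucker point of $W$ has height $\htw(W)\le-\chi(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:normprops}, since $\Cv$ is perfect. For (ii), the bijection $E'/(E\cap E')\to(E+E')/E$ does not increase quotient norms. For (iii), each $x_j$ has operator norm at most $1$. Every maximal minor of $(x_j(m_i))$ therefore has absolute value at most $\|m_1\wedge\cdots\wedge m_n\|_v$. Sum the logarithms over the places of a field of definition.
\end{proof}

\section{The metric on the Hodge line}\label{sec:height}

In this section $M$ is pure, and $\delta$ is a degree function. The field $K$ is taken large enough for all the data to be defined over it.

\subsection{Local heights}
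Fix $0\ne\omega\in\det\Omega$. For $s\ge s_\delta$, let $\|\cdot\|_{v,s}$ be the determinant of the quotient norm induced by $M_s\to\Omega$, and put
\[
\lambda_v(s)=-\log\|\omega\|_{v,s}-\eps_vw\dim M_s,\qquad \lambda(s)=\sum_vn_v\lambda_v(s).
\]
Each $\lambda_v$ is a step function with a discrete set of jumps. Rescaling $\omega$ changes $\lambda_v$ by a constant and does not change $\lambda$.

\begin{lemma}\label{lem:local}
Let $b$ be a $K[t]$-basis of $M_K$, let $\Phi$ be the matrix of $\tau$, and suppose $|\delta-\delta_b|\le\beta$. Choose a basis of $\Omega$ among the classes of the $t^kb_i$ with $k<d$. Let $\omega$ be its wedge product, and let $P$ be the matrix of coordinates of all these classes. Then, for $s\ge s_\delta$,
\begin{equation}\label{eq:localbound}
\lambda_v(s)\le\lambda_v(s+e)\le d\log|P|_v+\frac d{q-1}\log|\Phi^{-1}|_v+2d\beta\eps_v.
\end{equation}
For all but finitely many $v$, the function $\lambda_v$ is identically zero.
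\end{lemma}

\begin{proof}
The inclusion and multiplication by $t$ are maps $M_s\to M_{s+e}$ which do not increase norms. They induce endomorphisms of $\Omega$ with determinants $1$ and $\theta^d$. Thus
\[
\max(1,|\theta|_v)^d\,\|\omega\|_{v,s+e}\le\|\omega\|_{v,s}.
\]
Since $\dim M_{s+e}=\dim M_s+re$ and $\log\max(1,|\theta|_v)=e\eps_v$, this is the first inequality.

The coordinates of $m\in M_s\otimes\Cv$ have degree at most $(s+\beta)/e$ in $t$. The remainder of $t^n$ modulo $(t-\theta)^d$ is $\sum_{k<d}\binom nk\theta^{n-k}(t-\theta)^k$, whose Gauss norm is at most $\max(1,|\theta|_v)^n$. By Lemma~\ref{lem:gauss}, the coordinates of the class of $m$ in $\Omega\otimes\Cv$ are therefore bounded by $R\|m\|_v$, where
\[
R=|P|_v\,q^{\eps_v(s+\beta)}\,|\Phi^{-1}|_v^{1/(q-1)}.
\]
Hence $\|\omega\|_{v,s}\ge R^{-d}$. Moreover $M_s$ contains $\{m\in M:\delta_b(m)\le s-\beta\}$, so $\dim M_s\ge r(s-\beta)$. These two estimates give the upper bound for every $s\ge s_\delta$.

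For the last assertion we may take $b$ reduced. At almost all places, $|\Phi|_v=|\Phi^{-1}|_v=|P|_v=|\theta|_v=1$. The monomials $t^kb_i\in M_s$ are then an orthonormal basis. Their classes generate the same lattice as the chosen basis of $\Omega$, so $\lambda_v(s)=0$.
\end{proof}

For a function $f$ of $s$, write $\overline f(s)=e^{-1}\int_s^{s+e}f$. By Lemma~\ref{lem:local}, $\lambda_v$ is bounded and $\overline\lambda_v$ is nondecreasing. We may therefore define
\begin{equation}\label{eq:hv}
h_v(M,\delta,\omega)=\lim_{s\to\infty}\overline\lambda_v(s),\qquad
h(M,\delta)=\sum_vn_vh_v(M,\delta,\omega)=\sup_{s\ge s_\delta}\overline\lambda(s).
\end{equation}
This agrees with \eqref{eq:defheight}, which shows that it does not depend on $t$. The number $h(M,\delta)$ is also independent of $K$ and $\omega$, and it is unchanged when a constant is added to $\delta$. We shall see in Corollary~\ref{cor:lower} that $h(M)=\inf_\delta h(M,\delta)$ is finite.

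\begin{proposition}\label{prop:good}
Let $v$ be a finite place. Then $h_v(M,\delta,\omega)=-\log\|\omega\|_v$, where $\Omega\otimes\Cv$ carries the quotient of the torsion norm of $M_v$. In particular, $h_v$ does not depend on $\delta$.

Suppose further that $M$ has good reduction at $v$: for the valuation ring $\mathcal O$ of $\Cv$, the module $M_v$ has a basis in which $\Phi$ has entries in $\mathcal O[t]$ and $\det\Phi\in\mathcal O^\times(t-\theta)^d$. Let $\mathcal M$ be the $\mathcal O[t]$-span of this basis. Then the unit ball of $\Omega\otimes\Cv$ is the lattice $\mathcal M/\tau\mathcal M$ of integral differentials.
\end{proposition}

\begin{proof}
Since $\eps_v=0$, the proof of Lemma~\ref{lem:local} bounds the quotient norms from below, uniformly in $s$. They decrease to the quotient norm from $M_v$, and the same holds for their determinants. In the case of good reduction, $|\Phi|_v=|\Phi^{-1}|_v=1$. By Lemma~\ref{lem:gauss}, the torsion norm is the Gauss norm, with unit ball $\mathcal M$. By \eqref{eq:normprops}, $\mathcal M\cap\tau M_v=\tau\mathcal M$. The image $\mathcal M/\tau\mathcal M$ of $\mathcal M$ is finitely generated over $\mathcal O$, and it is the unit ball of the quotient norm.
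\end{proof}

\subsection{The volume formula}
Put
\begin{equation}\label{eq:u}
u(s)=-(q-1)\chi(M_s)-\eps w\Bigl(\dim M_s+\frac{qd}{q-1}\Bigr).
\end{equation}

\begin{theorem}\label{thm:volume}
For every $s\ge s_\delta$ one has $\overline u(s)\le h(M,\delta)$. Moreover, $\overline u(s)\to h(M,\delta)$ as $s\to\infty$.
\end{theorem}

\begin{proof}
The exact sequence \eqref{eq:exact} and Lemma~\ref{lem:chi}(i) give
\[
\chi(M_{s+w})=q\chi(M_s)+\lambda(s+w)+\eps w\dim M_{s+w}.
\]
Since $\dim M_{s+w}=\dim M_s+d$, this can be rewritten as
\[
qu(s)-u(s+w)=(q-1)\lambda(s+w).
\]
For the Gauss norms attached to a reduced basis, $M_s$ has arithmetic degree zero. Lemma~\ref{lem:gauss} therefore gives $u(s)=O(s)$, with a constant depending on $M$ and $\delta$. Thus $q^{-j}u(s+jw)\to0$, and iteration yields
\[
u(s)=(q-1)\sum_{j\ge1}q^{-j}\lambda(s+jw).
\]
The coefficients are positive and sum to $1$. Averaging over $[s,s+e]$ and applying \eqref{eq:hv} proves both assertions.
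\end{proof}

\subsection{Exact sequences and isogenies}
Let $V_1\subset V$ be a proper nonzero stable subspace, and put $M_1=M\cap V_1$ and $M_2=M/M_1$. Let $\delta_1$ be the restriction of $\delta$. On $V/V_1$, let $\delta_2$ be the minimum of $\delta$ over all lifts to $V$. Comparison with $\delta_b$, for a basis $b$ adapted to $M_1$, shows that this minimum exists and that $\delta_2$ has finite-dimensional sublevels on $M_2$. Since $\tau$ and the nonzero elements of $A$ are bijective on $V_1$, the function $\delta_2$ satisfies \eqref{eq:homog}. Thus $M_1$ and $M_2$ are pure of weight $w$.

\begin{proposition}\label{prop:exact}
One has $h(M,\delta)\ge h(M_1,\delta_1)+h(M_2,\delta_2)$. Equality holds if $M=M_1\oplus M_2$ as motives and $\delta=\max(\delta_1,\delta_2)$.
\end{proposition}

\begin{proof}
For large $s$, the sequence $0\to M_{1,s}\to M_s\to M_{2,s}\to0$ is exact. To see surjectivity, let $m\in M$ have image in $M_{2,s}$, and choose $\xi\in V_1$ with $\delta(m-\xi)\le s$. By \eqref{eq:approx} for $M_1$, there is $m_1\in M_1$ with $\delta(\xi-m_1)\le s$. Then $m-m_1\in M_s$.

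By Lemma~\ref{lem:gauss}, the first map is an isometry and the second does not increase norms. Hence $\chi(M_s)\le\chi(M_{1,s})+\chi(M_{2,s})$. For a direct sum, the torsion norm is the maximum of the norms of the components, and equality holds. The remaining terms of \eqref{eq:u} are additive, so Theorem~\ref{thm:volume} applies.
\end{proof}

Now let $M'\subset M$ be a submotive of finite codimension $n$. The two motives have the same space $V$, so we may identify their degree functions.

\begin{proposition}\label{prop:isogeny}
The difference $h(M',\delta)-h(M,\delta)$ does not depend on $\delta$. If $\gamma$ is injective, the map $\Omega'\to\Omega$ is an isomorphism, and
\begin{equation}\label{eq:isogeny}
h_v(M',\delta,\omega)\le h_v(M,\delta,\omega)+\eps_vwn,
\end{equation}
with equality at every infinite place. In that case $h(M')\le h(M)+\eps wn$.
\end{proposition}

\begin{proof}
If $\gamma$ is not injective, all places are finite and the first assertion follows from Proposition~\ref{prop:good}. Assume that $\gamma$ is injective.

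Let $U$ be the matrix of the inclusion, and let $a$ be the monic polynomial proportional to $\det U$. We have $\Phi U^{(q)}=U\Phi'$, where the exponent acts on the coefficients. Taking determinants gives $d'=d$ and $a^{(q)}=a$. Thus $a\in\Fq[t]$ and $aM\subset M'$. Since $a$ is invertible on $\Omega$, the map $\Omega'\to\Omega$ is surjective, hence bijective.

For large $s$, the space $M'_s$ is a normed subspace of $M_s$ of codimension $n$. It induces a quotient norm on $\Omega$ at least as large as that induced by $M_s$. This proves \eqref{eq:isogeny}.

Let $v$ be infinite. Multiplication by $a$ is an isomorphism $M\to aM$ which shifts $\delta$ by a constant and sends $\omega$ to $\gamma(a)^d\omega$. Therefore
\[
h_v(aM,\delta,\omega)=h_v(M,\delta,\omega)+\eps_vd\deg a=h_v(M,\delta,\omega)+\eps_vw\dim(M/aM).
\]
The inequalities \eqref{eq:isogeny} for $aM\subset M'$ and $M'\subset M$ thus add up to an equality, so both are equalities. Together with Proposition~\ref{prop:good}, this proves the first assertion.
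\end{proof}

\section{Normalization of degree functions}\label{sec:normal}

The infimum defining $h(M)$ ranges over degree functions with arbitrarily large fields of definition, whose reduced bases can have widely separated degrees. In this section the field $K$ is fixed, and $M$ is a pure motive defined over $K$.

\subsection{Descent to the field of definition}

\begin{proposition}\label{prop:descent}
For every degree function $\delta$, there is a degree function $\delta^*$ defined over $K$ with $h(M,\delta^*)\le h(M,\delta)$.
\end{proposition}

\begin{proof}
For two degree functions $\delta',\delta''$, the filtrations $V'_s\cap V''_s$ and $V'_s+V''_s$ define degree functions $\delta'\vee\delta''$ and $\delta'\wedge\delta''$. For large $s$,
\[
M\cap(V'_s+V''_s)=M'_s+M''_s.
\]
Indeed, let $m=\xi'+\xi''$ with $\xi'\in V'_s$ and $\xi''\in V''_s$. By \eqref{eq:approx} we can write $\xi'=m'+\eta$ with $m'\in M$ and $\eta\in V'_s\cap V''_s$. Then $m'\in M'_s$ and $m-m'\in M''_s$. Lemma~\ref{lem:chi}(ii) and Theorem~\ref{thm:volume} now give
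\begin{equation}\label{eq:submodular}
h(M,\delta'\vee\delta'')+h(M,\delta'\wedge\delta'')\le h(M,\delta')+h(M,\delta'').
\end{equation}

The group $\Aut(L/K)$ acts on degree functions and preserves their heights. By Lemma~\ref{lem:existence}(ii), the orbit of $\delta$ is finite. Let $\delta^+$ and $\delta^-$ be obtained by applying $\vee$ and $\wedge$ to this orbit, and let $\Gamma=\delta(V\setminus\{0\})$. Let $\mathcal S$ be the set of degree functions $\delta'$ with $\delta^-\le\delta'\le\delta^+$ and $\delta'(V\setminus\{0\})\subset\Gamma$. It contains $\delta$ and is stable under $\vee$, $\wedge$, and $\Aut(L/K)$.

The set $\mathcal S$ is finite. An element $\delta'$ is determined by the subspaces $V'_s/V^+_s\subset V^-_s/V^+_s$ for the finitely many $s\in\Gamma\cap[0,e)$. Choose $k,l\ge1$ with $ke=lw$. Then $t^{-k}\tau^l$ is a bijective $q^l$-linear endomorphism of the finite-dimensional space $V^-_s/V^+_s$, and it preserves $V'_s/V^+_s$. By Lang's theorem, each invariant subspace is spanned by fixed vectors, so there are finitely many of them.

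By \eqref{eq:submodular}, the elements of $\mathcal S$ of minimal height are closed under $\vee$. The largest of them, $\delta^*$, is invariant under $\Aut(L/K)$. By Lemma~\ref{lem:existence}(ii) and Galois descent, it is defined over $K$.
\end{proof}

\subsection{Balanced degree functions}
Put
\[
c=\max\bigl(w,\max_{a\in\Sigma}\deg a\bigr),\qquad c_0=Nc.
\]
Call $\delta$ \emph{balanced} if $\delta\ge0$ on $M\setminus\{0\}$ and $M_{c_0}$ generates $M$ over $L[t]$. Equivalently, the elements of a reduced basis have degrees in $[0,c_0]$.

\begin{lemma}\label{lem:simple}
If $M$ is simple over $K$ and $\delta$ is defined over $K$, then $\delta$ becomes balanced after adding a constant.
\end{lemma}

\begin{proof}
Choose a reduced basis in $M_K$, and shift $\delta$ so that $0=\delta(b_1)\le\cdots\le\delta(b_N)$. Suppose $\delta(b_{i+1})>\delta(b_i)+c$. For $j\le i$ and $a\in\Sigma$, the elements $\tau b_j$ and $ab_j$ have degree less than $\delta(b_{i+1})$. By \eqref{eq:reduced}, they lie in the span of $b_1,\ldots,b_i$. This span is then a proper nonzero stable subspace defined over $K$, a contradiction. Hence $\delta(b_N)\le(N-1)c$.
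\end{proof}

\begin{theorem}\label{thm:balanced}
Suppose that $M$ is semisimple over $K$. For every degree function $\delta$, there is a balanced degree function $\delta'$ defined over $K$ with $h(M,\delta')\le h(M,\delta)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:descent}, we may assume that $\delta$ is defined over $K$. Write $V=V^1\oplus\cdots\oplus V^k$ as a sum of minimal nonzero stable subspaces defined over $K$, with projections $p_i$. Put
\[
V^{\le i}=V^1\oplus\cdots\oplus V^i,\qquad M^{\le i}=M\cap V^{\le i},\qquad R^i=p_i(M^{\le i})\simeq M^{\le i}/M^{\le i-1}.
\]
Each $R^i$ is a simple motive over $K$ of weight $w$ and rank at most $r$. Let $\delta_i$ be the function induced by $\delta$ on the subquotient $V^{\le i}/V^{\le i-1}=V^i$. It is invariant under $\Aut(L/K)$, hence defined over $K$ by Lemma~\ref{lem:existence}(ii). By Lemma~\ref{lem:simple}, we may shift $\delta_i$ so that a reduced basis of $R^i$ has degrees in $[0,c_0]$. Define
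\[
\delta'(\xi)=\max_i\delta_i(p_i\xi).
\]
This is a degree function on $M$ defined over $K$.

We check that it is balanced. Let $0\ne m\in M$, and take $i$ minimal with $m\in M^{\le i}$. Then $p_im$ is a nonzero element of $R^i$, so $\delta'(m)\ge0$. Next, lift each element of a reduced basis of $R^i$ to $M^{\le i}$. By \eqref{eq:approx}, every element of $V^j$ is congruent modulo $R^j$ to one of degree at most $c_0$. Subtracting suitable elements of $M^{\le i-1},\ldots,M^{\le1}$ in this order, we can arrange that all components of the lift have degree at most $c_0$. These lifts form an $L[t]$-basis of $M$ on which $\delta'\le c_0$.

To compare heights, consider the submotive $M^0=\bigoplus_i(M\cap V^i)$, which has finite codimension in $M$. Heights are unchanged by shifts, so repeated use of Proposition~\ref{prop:exact} gives
\[
h(M^0,\delta)\ge\sum_ih(M\cap V^i,\delta_i)=h(M^0,\delta').
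\]
By Proposition~\ref{prop:isogeny}, $h(M,\delta)-h(M,\delta')=h(M^0,\delta)-h(M^0,\delta')\ge0$.
\end{proof}

\section{Bounded presentations and finiteness}\label{sec:finite}

\subsection{The necessity of semisimplicity}
Semisimplicity enters the proof only through Theorem~\ref{thm:balanced}. The following family shows that it cannot be omitted. It is an instance of the construction of infinite isogeny classes from nonsplit extensions; compare \cite{Pin12}.

\begin{proposition}\label{prop:counter}
Let $A=\Fq[t]$ and $F=\Fq(\theta)$. For monic $a\in A$, define $M^{(a)}=L[t]x\oplus L[t]y$ by
\[
\tau x=(t-\theta)x-ay,\qquad \tau y=(t-\theta)y.
\]
These are pure motives over $F$ with $r=d=2$. They have bounded height and are pairwise nonisomorphic over $L$.
\end{proposition}

\begin{proof}
The function $\delta(f_1x+f_2y)=\max(\deg_tf_1,\deg_tf_2)$ is a degree function on $M^{(1)}$, with $w=1$. The motive $M^{(a)}$ is isomorphic to the submotive of $M^{(1)}$ spanned by $ax$ and $y$, which has codimension $\deg a$. Both motives have good reduction at every finite place. The determinants of their lattices of integral differentials are generated by $\omega=x\wedge y$ and by $ax\wedge y=a(\theta)\omega$, respectively. By Propositions~\ref{prop:good} and~\ref{prop:isogeny},
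\[
h(M^{(a)},\delta)=h_\infty\bigl(M^{(1)},\delta,a(\theta)\omega\bigr)+\deg a=h_\infty(M^{(1)},\delta,\omega)=h(M^{(1)},\delta).
\]

An element $m=f_1x+f_2y$ of $M^{(a)}$ satisfies $\tau m=(t-\theta)m$ exactly when $f_1\in\Fq[t]$ and $(t-\theta)(f_2^{(q)}-f_2)=af_1$. Setting $t=\theta$ shows that $f_1=0$, so the solutions form the module $\Fq[t]y$. An isomorphism $M^{(a)}\to M^{(a')}$ therefore has the form $y\mapsto\alpha y$, $x\mapsto\beta x+fy$, with $\alpha\in\Fq^\times$ and $\beta\in L^\times$. Compatibility with $\tau$ gives $\beta^q=\beta$ and, at $t=\theta$, the equality $\alpha a(\theta)=\beta a'(\theta)$. Hence $a=a'$.
\end{proof}

\subsection{Reconstruction from torsion points}
In the rest of this section, $C$ denotes a constant depending only on $A,t,\Sigma,r,d$, which may change from line to line.

\begin{proposition}\label{prop:reconstruct}
Let $M$ and a balanced degree function $\delta$ be defined over $K$. Then $M$ has a presentation over an extension of $K$ of degree at most $C$, with entries of degree at most $C$, whose height $H$ satisfies
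\[
C^{-1}H-C\eps\le h(M,\delta)\le C(H+\eps).
\]
\end{proposition}

\begin{proof}
Put $s_1=c_0+c+(d+1)e$, so that $s_1\ge s_\delta$. By Theorem~\ref{thm:volume}, there is $s\in[s_1,s_1+e]$ with $u(s)\le h(M,\delta)$. Since $\dim M_s\le N(s/e+1)$, we obtain
\begin{equation}\label{eq:chibound}
-(q-1)\chi(M_s)\le h(M,\delta)+C\eps.
\end{equation}

Let $n$ be the least integer with $ne>s_1+2e$. As $\theta\ne0$, an $\Fq$-basis of $T[t^n]$ defines a map
\[
\ev:M\longrightarrow M/t^nM\xrightarrow{\ \sim\ }L^{nN}.
\]
It is defined over a Galois extension $K'/K$ whose group embeds in $\mathrm{GL}_{nN}(\Fq)$. On the target, $\tau$ is the coordinatewise $q$th power, and every element of $A$ acts by a matrix over $\Fq$. Nonzero elements of $t^nM$ have degree at least $ne$, so $\ev$ is injective on $M_{s+e}$.

Put $W_k=\ev(M_{s-ke})$ for $k\ge0$. The nonzero entries of the reduced echelon basis of $W_0$ are, up to sign, ratios of Pl\"ucker coordinates with a common denominator. They lie in $K'$. By Lemma~\ref{lem:chi}(iii) and \eqref{eq:chibound}, their list has height
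\begin{equation}\label{eq:H0}
H_0\le\htw(W_0)\le\frac{h(M,\delta)+C\eps}{q-1}.
\end{equation}
Injectivity on $M_{s+e}$ and \eqref{eq:homog} give $W_{k+1}=\{y\in W_k:ty\in W_k\}$, and $W_n=0$. Thus all the $W_k$ are obtained from $W_0$ by Gaussian elimination. In the same way, choose for each $k$ vectors of $W_k$ forming a basis modulo $W_{k+1}+tW_{k+1}$. Let $y_1,y_2,\ldots$ be all these vectors, and let $b_i\in M_s$ be their preimages.

We claim that the $b_i$ form an $L[t]$-basis of $M$. Let $\widetilde\delta$ be $\delta$ rounded up to $s+e\mathbf Z$. The first paragraph of the proof of Lemma~\ref{lem:reduced} uses only homogeneity under $t$, so it applies to $\widetilde\delta$. The corresponding space $\gr M/t\gr M$ is the sum of the spaces
\[
M_{s'}/(M_{s'-e}+tM_{s'-e}),\qquad s'\in s+e\mathbf Z.
\]
Since $\delta$ is balanced, these vanish unless $0\le s'<c_0+e$. The $b_i$ therefore form a reduced basis for $\widetilde\delta$, with $0\le\widetilde\delta(b_i)<c_0+e$. It follows that $|\delta-\delta_b|\le c_0+e$, and that the monomials $t^kb_i$ lying in $M_s$ form a basis of $M_s$.

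The elements $\tau b_i$ and $ab_i$, for $a\in\Sigma$, lie in $M_{c_0+e+c}\subset M_s$. Hence the entries of the presentation in the basis $b$ have degree less than $n$. Their coefficients are found by expressing $y_i^{(q)}$ and $ay_i$ in the basis of $W_0$ formed by the corresponding vectors $t^ky_j$. Altogether, they are obtained from the echelon basis of $W_0$ and from constants in $\Fq$ by at most $C$ field operations. In particular, they lie in $K'$. Constants have height zero, inversion preserves height, and the height of a sum or product is at most the sum of the heights. Thus $H\le CH_0$, and \eqref{eq:H0} gives the first inequality.

For the second, apply Lemma~\ref{lem:local} to $b$, with $\beta=c_0+e$. The space $\Omega$ is the cokernel of $\Phi$ on $(L[t]/(t-\theta)^d)^N$. The matrix $P$ is therefore obtained from $\theta$ and the coefficients of $\Phi$ by at most $C$ field operations, and it has height at most $C(H+\eps)$. By Cramer's rule and the product formula, $\sum_vn_v\log|\Phi^{-1}|_v\le(N-1)H$. Summing \eqref{eq:localbound} over the places gives $h(M,\delta)\le C(H+\eps)$.
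\end{proof}

\subsection{The finiteness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
By Theorem~\ref{thm:balanced}, there are balanced degree functions $\delta_j$ defined over $K$ with $h(M,\delta_j)\to h(M)$. Apply Proposition~\ref{prop:reconstruct} to each of them. The resulting presentations have a bounded number of coefficients, of bounded height and bounded degree over $F$. By Northcott's theorem, one presentation occurs for infinitely many $j$. Passing to the limit along these $j$ gives the asserted inequalities.
\end{proof}

\begin{corollary}\label{cor:lower}
Every pure motive of rank $r$ and dimension $d$ satisfies $h(M)\ge-C\eps$. If $\gamma$ is not injective and $M$ is semisimple over a finite extension of $F$, then $h(M)\ge0$, with equality if and only if $M$ descends from $L$ to $\Fqbar$.
\end{corollary}

\begin{proof}
Choose a maximal chain of stable subspaces of $V$. The corresponding subquotients of $M$ are simple over any field of definition, and their ranks and dimensions are at most $r$ and $d$. Theorem~\ref{thm:presentation} bounds their heights from below, and Proposition~\ref{prop:exact} gives the first assertion.

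If $\gamma$ is not injective, then $\eps=0$. If $h(M)=0$, Theorem~\ref{thm:presentation} gives a presentation of height zero, whose coefficients lie in $\Fqbar$. Conversely, a presentation over $\Fqbar$ has good reduction everywhere, and Proposition~\ref{prop:good} gives $h(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:presentation}, each motive under consideration has a presentation with entries of degree at most $C$. Its coefficients have degree at most $CD$ over $F$ and height at most $C(B+C\eps)$. By Northcott's theorem there are finitely many such presentations, and a presentation determines the motive up to isomorphism over $L$.
\end{proof}

\appendix

\section{Comparison with Taguchi's height}\label{app:taguchi}

Take $F=Q$ and let $\gamma$ be the inclusion. The infinite places are those above $\infty$; they have $\eps_v=1$, and $\eps=1$. Let $\phi$ be a Drinfeld $A$-module of rank $r$ over $K$, with
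\[
\phi_t(X)=\theta X+\sum_{i\ge1}g_iX^{q^i}.
\]
Its motive $M$ is the space of $\Fq$-linear polynomials in $X$, and $T\subset L$ is its module of torsion points. We take $\omega=dX$ and $\delta(m)=\deg_\tau(m)/r$. Since $d=1$, Lemma~\ref{lem:existence}(iii) gives $h(M)=h(M,\delta)$.

For $v\mid\infty$, let $\Lambda_v\subset\Cv$ be the period lattice. Choose $z_1,\ldots,z_r\in\Lambda_v$ forming an orthogonal basis of $Q_\infty\Lambda_v$ over $Q_\infty$, and put
\[
D(\Lambda_v)=\Bigl(\frac{|z_1|_v\cdots|z_r|_v}{[\Lambda_v:Az_1+\cdots+Az_r]}\Bigr)^{1/r}.
\]
With logarithms to base $q$, the stable Taguchi height is
\[
h_{\Tag}=\sum_{v\nmid\infty}n_v\log\max_i|g_i|_v^{1/(q^i-1)}-\sum_{v\mid\infty}n_v\log D(\Lambda_v);
\]
see \cite[\S5]{Tag93}, \cite[\S5.1]{Wei20}, and \cite[\S4]{BPR21}.

\begin{theorem}\label{thm:taguchi}
Put $\kappa=g-1+d_\infty/2+1/(2r)$. Then
\[
h_v(M,\delta,dX)=
\begin{cases}
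\log\max_i|g_i|_v^{1/(q^i-1)},&v\nmid\infty,\\
-\log D(\Lambda_v)-\kappa,&v\mid\infty.
\end{cases}
\]
In particular, $h(M)=h_{\Tag}-\kappa$.
\end{theorem}

\subsection{An extremal problem for additive polynomials}
Fix $v$. Let $B(\rho)\subset\Cv$ be the closed disc of radius $\rho>0$ about $0$, and put $\nu(\rho)=\dim_{\Fq}T/(T\cap B(\rho))$, which may be infinite. For $n\ge1$, let $\mu_n$ be the infimum of $\|m\|_v$ over the polynomials $m=X+c_1X^q+\cdots+c_{n-1}X^{q^{n-1}}$ with $c_i\in\Cv$. Thus $\|dX\|_{v,s}=\mu_n$ when $\dim M_s=n$.

\begin{lemma}\label{lem:extremal}
One has $\mu_n\le\rho$ if and only if $\nu(\rho)<n$.
\end{lemma}

\begin{proof}
For a finite $\Fq$-subspace $U\subset T$, the polynomial $E_U(X)=X\prod_{0\ne x\in U}(1-X/x)$ is $\Fq$-linear and has derivative $1$.

If $\nu(\rho)<n$, let $U$ be a complement of $T\cap B(\rho)$ in $T$. Then $E_U$ vanishes on $U$ and preserves absolute values on $B(\rho)$. Hence $\mu_n\le\|E_U\|_v\le\rho$.

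If $\nu(\rho)\ge n$, choose $U$ of dimension $n$ with $U\cap B(\rho)=0$. Any $m$ as above has degree less than that of $E_U$. Lagrange interpolation gives
\[
\frac{m(X)}{E_U(X)}=\sum_{0\ne x\in U}\frac{m(x)}{X-x}.
\]
At $X=0$ this reads $1=-\sum_xm(x)/x$. Therefore $\mu_n\ge\min_{0\ne x\in U}|x|_v>\rho$.
\end{proof}

\subsection{Finite places}
Let $v\nmid\infty$. Both sides of the asserted formula change by the same amount when $X$ is rescaled over $\Cv$. We may thus assume $\max_i|g_i|_v=1$, and we must show that $\mu_n\to1$.

If $a\in\Fq[t]$ satisfies $|\gamma(a)|_v=1$, then $\phi_a$ has integral coefficients and a unit linear coefficient. Its nonzero roots have absolute value at least $1$. Since the degree of $a$ can be arbitrarily large, $\nu(\rho)=\infty$ for $\rho<1$.

Let $\rho>1$. A polynomial $\sum_{j\ge1}c_jX^j$ maps $B(\rho)$ onto $B(\max_j|c_j|_v\rho^j)$, so $\phi_t(B(\rho))\supset B(\rho^q)$. The set $T$ is bounded by Lemma~\ref{lem:gauss}, and hence $T\subset\phi_{t^k}(B(\rho))$ for some $k$. For $x\in T$, choose $x'\in B(\rho)$ with $\phi_{t^k}(x')=\phi_{t^k}(x)$. Then $x-x'\in T[t^k]$, and $x'$ is a torsion point. Thus $T=T[t^k]+(T\cap B(\rho))$, and $\nu(\rho)$ is finite. Lemma~\ref{lem:extremal} now gives $\mu_n\to1$.

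\subsection{Infinite places}
Let $v\mid\infty$, and write $\Lambda=\Lambda_v$. The exponential of $\phi$ identifies $Q\Lambda/\Lambda$ with $T$, and it is an isometric bijection of $B(\rho)$ for small $\rho$. For such $\rho$,
\[
\nu(\rho)=\dim_{\Fq}Q\Lambda\big/\bigl(\Lambda+(Q\Lambda\cap B(\rho))\bigr).
\]
By Riemann--Roch, the quotient of $Q$ by $A+\{x:\ord_\infty x\ge k\}$ has dimension $kd_\infty+g-1$ for $k\ge1$. Since the $z_i$ are orthogonal, we obtain for large $y$
\[
\nu(q^{-y})=\sum_{i=1}^r\Bigl(d_\infty\Bigl\lceil\frac{y+\log|z_i|_v}{d_\infty}\Bigr\rceil+g-1\Bigr)-\log[\Lambda:Az_1+\cdots+Az_r].
\]
Consequently, $\nu(q^{-y})-ry$ is eventually periodic of period $d_\infty$, and
\begin{equation}\label{eq:int1}
\int_0^Y\nu(q^{-y})\,dy=\frac{rY^2}2+r\Bigl(\log D(\Lambda)+g-1+\frac{d_\infty}2\Bigr)Y+O(1).
\end{equation}

Put $y_n=-\log\mu_n$. By Lemma~\ref{lem:extremal}, $\nu(q^{-y})$ is the number of $n\ge1$ with $y_n<y$. The sequence $y_n-n/r$ is therefore eventually periodic of period $rd_\infty$. Since $\dim M_s=n$ on an interval of length $1/r$, its mean is $h_v=h_v(M,\delta,dX)$. With $n_0=\nu(q^{-Y})=rY+O(1)$, we find
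\begin{equation}\label{eq:int2}
\begin{aligned}
\int_0^Y\nu(q^{-y})\,dy&=\sum_{n\le n_0}(Y-y_n)+O(1)
=n_0Y-\frac{n_0(n_0+1)}{2r}-h_vn_0+O(1)\\
&=\frac{rY^2}2-\Bigl(\frac12+rh_v\Bigr)Y+O(1).
\end{aligned}
\end{equation}
Comparing \eqref{eq:int1} and \eqref{eq:int2} gives $h_v=-\log D(\Lambda)-\kappa$. This completes the proof of Theorem~\ref{thm:taguchi}.

\end{document}
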